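\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{df}{Definition}[section]
\newtheorem{thm}[df]{Theorem}
\newtheorem{prop}[df]{Proposition}
\newtheorem{cor}[df]{Corollary}
\newtheorem{ex}[df]{Example}
\newtheorem{lem}[df]{Lemma}
\newtheorem{rmk}[df]{Remark}

\newcommand{\pf}{\noindent{\sc Proof.}\ }
\newcommand{\boom}{\quad$\blacksquare$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gpd}{\rightrightarrows}
\newcommand{\da}{\partial}
\newcommand{\tda}{\widetilde\partial}
\newcommand{\tal}{\widetilde\alpha}
\newcommand{\tbe}{\widetilde\beta}
\newcommand{\hS}{\widehat S}

\begin{document}

\title{{\bf SYMPLECTIC MULTIPLE GROUPOIDS WITH PRESCRIBED SIDES}
\thanks{2020 {\em Mathematics Subject Classification.} Primary 53D17.
Secondary 18N10, 22A22, 58H05.}}
\author{Claude}
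\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mackenzie proved that the sides of a symplectic double groupoid are Poisson
groupoids in duality. We extend this to symplectic $n$-fold groupoids and
prove a converse for every $n\geq2$: a system of $n$ Poisson $(n-1)$-fold
groupoids forms the sides of a symplectic $n$-fold groupoid if and only if it
admits a duality whose monodromy, a family of subgroups of the cotangent
spaces of the base, is uniformly discrete. The sides are prescribed, and are
not assumed connected, complete, or integrable as Poisson manifolds. There is
no obstruction if the orbits of the edge groupoids span the tangent spaces of
the base on a dense set. On the other hand, for each $n\geq3$ there is an
obstructed system which becomes unobstructed when any one direction is
forgotten.
\end{abstract}

Weinstein \cite[\S4.5]{W} proposed that Poisson groupoids in duality should be
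understood as the sides of symplectic double groupoids. One direction of this
correspondence is Mackenzie's theorem \cite[2.9]{M}: the two sides of a
symplectic double groupoid are Poisson groupoids in duality, and the core is a
symplectic groupoid over the double base. The purpose of this paper is to
establish both directions, for symplectic groupoids with any number $n\geq2$
of compatible multiplications, and with all of the sides given in advance.

Earlier work on the converse is mostly concerned with $n=2$. Lu and Weinstein
\cite{LW} treated Poisson Lie groups. Stefanini \cite{S1}, \cite{S2} treated
Poisson groupoids which are integrable as Poisson manifolds and satisfy
certain homotopy lifting conditions, and asked whether integrable Poisson
groupoids in duality are always the sides of a symplectic double groupoid.
\'Alvarez \cite{A2} constructed doubles for Manin triples in transitive
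Courant algebroids, under integrability assumptions, and in \cite{A1} obtained
Poisson and symplectic structures with up to three multiplications from moduli
spaces of flat bundles. For the Lie theory of Poisson double structures
see~\cite{BCH}.

In \S\ref{sect:cot} we show that the cotangent of an $n$-fold Lie groupoid is
again one. In \S\ref{sect:dual} we define duality for a system of $n$ Poisson
$(n-1)$-fold groupoids, which we call a frame, and prove that the sides of a
symplectic $n$-fold groupoid are in duality (\ref{thm:sides}). For $n\geq3$
the definition involves triples of sides as well as pairs. These two sections
extend the corresponding results of \cite{M} and follow the same plan.

The converse occupies \S\ref{sect:cells} and \S\ref{sect:mon}. A duality
determines the Poisson brackets between all the faces of the symplectic
groupoid which is sought. Manifolds realizing these brackets, which we call
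cells, exist near each side and can be composed in every direction. They
generate an abstract $n$-fold groupoid $\hS$, and $\hS$ defines monodromy
groups $\Lambda_p\subseteq T^*_pP$ over the base $P$. The main result
(\ref{thm:main}) is that {\em a frame in duality is the boundary of a
symplectic $n$-fold groupoid if and only if these groups are uniformly
discrete.} Small elements of the monodromy are differentials of invariant
functions (\ref{thm:small}), so that if there are no nonconstant local
invariants then duality alone is necessary and sufficient (\ref{cor:trans}).

In \S\ref{sect:ex} we show that the monodromy condition cannot be removed, and
that for $n\geq3$ it does not follow from the conditions for fewer directions
(\ref{thm:new}). We also give two Poisson groupoids in duality, each a side of
some symplectic double groupoid, which are not the two sides of any one
(\ref{ex:heis}). This answers Stefanini's question, as stated in
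\cite[\S1]{S1}, in the negative.

Several of the ideas come from the theory of ordinary groupoids. The form of
the criterion, and the use of a lower bound for periods of vector fields, are
those of Crainic and Fernandes \cite{CF}. Cells are modelled on the
bi-submersions of Androulidakis and Skandalis \cite{AS}, and $\hS$ on the
associative completion of Fernandes and Michiels \cite{FM}. Like the
associators of \cite{FM}, our monodromy is defined by generators and
relations; we do not give a description of it by homotopy groups.
Corollary~\ref{cor:trans} is similar in spirit to Debord's theorem \cite{D}.

Manifolds are second countable but, as is usual in integration problems, need
not be Hausdorff. Simply connected spaces are connected. As in \cite{S1}, and
unlike \cite{M}, we do not require double source maps to be surjective, since
this fails already for the doubles of \cite{LW}; see however
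Remark~\ref{rmk:fill}.

\section{THE COTANGENT OF A MULTIPLE GROUPOID}
\label{sect:cot}

We first fix conventions for a Lie groupoid $G\gpd M$. The source is $\alpha$,
the target is $\beta$, the product $g\cdot h$ is defined when
$\alpha g=\beta h$, and $M$ is identified with the identities. The symbol
$\da$ stands for either $\alpha$ or $\beta$. The Lie algebroid is
$AG=\ker T\alpha|_M$, with the bracket of right invariant vector fields, and
$A^*G$ is identified with the conormal bundle of $M$. The cotangent groupoid
$T^*G\gpd A^*G$ of \cite{CDW} is given by
\begin{equation}\label{eq:cot}
(\xi\cdot\eta)(u\cdot v)=\xi(u)+\eta(v).
\end{equation}
For $\xi\in T^*_gG$ the target and source are thus determined by
$(\tbe\xi)(u)=\xi(u\cdot0_g)$ for $u\in\ker T\alpha$, and
$(\tal\xi)(v)=\xi(0_g\cdot v)$ for $v\in\ker T\beta$. Both maps are fibrewise
surjective, each covector at $g\cdot h$ is a product of covectors at $g$ and
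$h$, and $\xi^{-1}$ is minus the pullback of $\xi$ by the inversion.

For a Poisson tensor we put $\pi^\#\xi=\pi(\xi,\cdot)$, and $[df,dg]=d\{f,g\}$.
The Poisson tensor of a symplectic form is defined by
$\omega(\pi^\#\xi,\cdot)=\xi$. A cotangent bundle carries the form $d\theta$,
where $\theta$ is the tautological form.

A Poisson structure makes $G$ a Poisson groupoid if and only if
$\pi^\#\colon T^*G\to TG$ is a morphism \cite[8.1]{MX1}. In that case $A^*G$
is a Lie subalgebroid of $T^*G$, and $\tal,\tbe$ are Lie algebroid morphisms
\cite[3.15]{M}. If $G$ is a symplectic groupoid, or a local one, then $M$ is
Lagrangian, the fibres of $\alpha$ and $\beta$ are symplectically orthogonal,
and $M$ has a Poisson structure for which $\beta$ is Poisson and $\alpha$ is
anti-Poisson. There is a Lie algebroid isomorphism
\begin{equation}\label{eq:D}
D\colon T^*M\to AG,\qquad \omega(D\xi,u)=\xi(u)\quad(u\in TM),
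\end{equation}
and $\pi^\#\beta^*\xi=D\xi\cdot0_g$ and
$\pi^\#\alpha^*\xi=0_g\cdot(D\xi-T\beta D\xi)$; see \cite{CDW}. Consequently,
for any morphism $F$ from $G$ to a Lie groupoid,
\begin{equation}\label{eq:F}
\pi(\da^*\xi,F^*\eta)=(\tda\eta)(A(F)D\xi).
\end{equation}

\begin{df}
An {\em $n$-fold groupoid} is a set $S$ with groupoid structures
$(\alpha_i,\beta_i,\cdot_i)$, $1\leq i\leq n$, such that for $i\neq j$ the
maps $\alpha_j,\beta_j\colon S\to S$ are morphisms for $\cdot_i$, and
\begin{equation}\label{eq:inter}
(x\cdot_iy)\cdot_j(x'\cdot_iy')=(x\cdot_jx')\cdot_i(y\cdot_jy')
\end{equation}
whenever both sides are defined. It is {\em Lie}, {\em Poisson} or
{\em symplectic} if $S$ is a manifold, Poisson manifold or symplectic manifold
and each of the $n$ structures is a groupoid of that kind.
\end{df}

The algebraic conditions say exactly that for all $i\neq j$ the graph of
$\cdot_j$ is a subgroupoid of $(S^3,\cdot_i)$. We write $s^{-i}$ for the
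inverse in direction $i$, and call the maps $\da_i\in\{\alpha_i,\beta_i\}$ the
{\em faces}. The set $S_i$ of identities for $\cdot_i$ is the $i$th
{\em side}. More generally we put $S_J=\bigcap_{j\in J}S_j$. The intersection
of all the sides is the {\em base} $P$, and the intersection of all but $S_i$
is an ordinary groupoid $E_i\gpd P$, the $i$th {\em edge}. We put
$a=\alpha_1\cdots\alpha_n$ and $b=\beta_1\cdots\beta_n$, which are maps to
$P$, and use the same letters on each $S_J$.

In the Lie case $S_J$ is the image of a smooth idempotent, hence a
submanifold. It is a multiple Lie groupoid in the directions $i\notin J$,
since a lift of a tangent vector across $\alpha_i$ can be projected into
$TS_J$ by that idempotent.

\begin{lem}\label{lem:sub}
Let $S$ be an $n$-fold Lie groupoid, choose a face $\da_i$ in each direction,
and let $j\notin J$. Then $T\da_j$ maps the subspace
$K_J=\bigcap_{i\in J}\ker T\da_i$ of $T_sS$ onto the corresponding subspace of
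$T_{\da_js}S_j$. In particular
$(\da_i,\da_j)\colon S\to S_i\times_{S_{ij}}S_j$ is a submersion. Further,
$\sum_i\ker T\beta_i=\ker Tb$.
\end{lem}

\pf
Reversing some of the multiplications, we may suppose $\da_i=\alpha_i$ for
$i\in J$. The translation $u\mapsto u\cdot_i0_s$, for $i\in J$, identifies
$K_J$ at $\beta_is$ with $K_J$ at $s$, compatibly with $T\da_j$. So we may
suppose $s\in S_J$. There $\prod_{i\in J}(1-T\alpha_i)$ is a projection onto
$K_J$ which commutes with the surjection $T\da_j$. This proves the first two
statements. For the last, let $Tb(u)=0$. By induction $T\beta_1(u)$ is a sum
of vectors in $\ker T\beta_i\cap TS_1$, $i>1$. Lift these to vectors in
$\ker T\beta_i$; the sum of the lifts differs from $u$ by an element of
$\ker T\beta_1$.
\boom

We next describe the core, at first without smoothness. For $s\in S$ let
$Q(s)$ be the set of $s'$ with $\alpha_is'=\alpha_is$ for all $i$. The
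{\em core} is $C=\bigcup_{p\in P}Q(p)$. The map $s'\mapsto s'\cdot_ks$ is a
bijection $Q(\beta_ks)\to Q(s)$, and by (\ref{eq:inter}) the two resulting
maps $Q(\beta_j\beta_ks)\to Q(s)$ agree. Using all the directions, in any
order, we get a bijection $Q(bs)\to Q(s)$,
\begin{equation}\label{eq:star}
c\mapsto c\star s=(\cdots((c\cdot_1s_1)\cdot_2s_2)\cdots)\cdot_ns_n,
\qquad s_k=\beta_{k+1}\cdots\beta_ns.
\end{equation}
Taking direction $k$ last shows that $c\star(s\cdot_kt)=(c\star s)\cdot_kt$,
and hence that $c'\star(c\star s)=(c'\star c)\star s$. Thus $\star$ makes $C$
a groupoid on $P$, with source $a$ and target $b$, which acts freely on $S$.

If $S$ is Lie then so is $C$. Indeed, let $C_k(S)$ be the set where
$\alpha_1s,\dots,\alpha_ks\in P$. Suppose that it is a submanifold on which
$a$ is a submersion with kernel $\bigcap_{i\leq k}\ker T\alpha_i$, as is clear
for $k=1$. By \ref{lem:sub}, $\alpha_{k+1}\colon C_k(S)\to C_k(S_{k+1})$ is a
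submersion. The inverse image of $P$ is $C_{k+1}(S)$, which therefore has the
same properties. Finally $C=C_n(S)$.

The next result is \cite[1.4]{M} when $n=2$ and the double source map is
surjective.

\begin{thm}\label{thm:cot}
If $S$ is an $n$-fold Lie groupoid, its $n$ cotangent groupoid structures make
$T^*S$ a symplectic $n$-fold groupoid, with sides $A_i^*S$.
\end{thm}

\pf
Each structure is symplectic by \cite{CDW}. The conormal bundle of a Lie
subgroupoid is a subgroupoid of the cotangent groupoid, as is immediate from
(\ref{eq:cot}) and the formulas which follow it. The graph of $\cdot_j$ is a
subgroupoid of $(S^3,\cdot_i)$, and is a Lie subgroupoid because the maps
$(\da_i,\da_j)$ are submersions. By (\ref{eq:cot}) its conormal bundle, with
the sign of the third covector changed, is the graph of $\cdot_j$ on $T^*S$.
The change of sign is an automorphism for $\cdot_i$, so this graph too is a
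subgroupoid.
\boom

\section{SYMPLECTIC MULTIPLE GROUPOIDS AND DUALITY}
\label{sect:dual}

From now on $n\geq2$. We begin by isolating the structure formed by the sides.

\begin{df}
An {\em $n$-frame} $B$ is a family of multiple Lie groupoids $S_J$, for
$\emptyset\neq J\subseteq\{1,\dots,n\}$, where $S_J$ has the directions
$j\notin J$ and the sides $S_{J\cup\{j\}}$, together with a Poisson structure
$\pi_i$ on each $S_i$ making it a Poisson $(n-1)$-fold groupoid.
\end{df}

The base $P$ and the edges $E_i$ of a frame are defined as before. For
$i\neq j$ we have two Poisson groupoids $S_i\gpd S_{ij}$ and $S_j\gpd S_{ij}$,
with Lie algebroids $A_jS_i$ and $A_iS_j$. A vector bundle isomorphism
$D_{ij}\colon A_j^*S_i\to A_iS_j$ over $S_{ij}$ defines a pairing of $TS_j$
with $TS_i$ along $S_{ij}$, by
$$
\omega_{ji}(D_{ij}\xi+v,\,u)=\xi(u),\qquad v\in TS_{ij},\quad u\in TS_i.
$$

\begin{df}\label{df:dual}
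A {\em duality} on $B$ is a family of Lie algebroid isomorphisms
$D_{ij}\colon A_j^*S_i\to A_iS_j$ over $S_{ij}$ such that the following hold
for distinct $i,j,k$.
\begin{enumerate}
\item[{\rm(D1)}] $D_{ji}=-D_{ij}^*$; that is,
$\omega_{ij}(u,v)=-\omega_{ji}(v,u)$.
\item[{\rm(D2)}] $D_{ij}$ is a morphism for $\cdot_k$, and agrees with
$D_{ik}$ on $A_j^*S_i\cap A_k^*S_i$.
\item[{\rm(D3)}] Let $\sigma(r,s,t)$ be defined near $0$ on the union of the
planes $r=0$, $s=0$, $t=0$, and map them smoothly into $S_i$, $S_j$, $S_k$
respectively. Then, with subscripts on $\sigma$ denoting partial derivatives,
$$
\frac{d}{dr}\,\omega_{kj}(\sigma_s,\sigma_t)+
\frac{d}{ds}\,\omega_{ik}(\sigma_t,\sigma_r)+
\frac{d}{dt}\,\omega_{ji}(\sigma_r,\sigma_s)=0\qquad\mbox{at }0.
$$
\end{enumerate}
\end{df}

In (D3) each of the three functions is defined on the axis along which it is
differentiated. For $n=2$ only (D1) remains, and a frame in duality is a pair
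of Poisson groupoids with an isomorphism exhibiting them as dual in the sense
of \cite{W} and \cite[\S2]{M}.

\begin{thm}\label{thm:sides}
Let $(S,\omega)$ be a symplectic $n$-fold groupoid. Then its sides, with the
Poisson structures for which the $\beta_i$ are Poisson, form an $n$-frame, and
the restrictions of $\omega$ are the pairings of a duality. The core is a
symplectic submanifold of $S$ and a symplectic groupoid over $P$.
\end{thm}

\pf
Let $D_i\colon T^*S_i\to A_iS$ be the isomorphism (\ref{eq:D}), and let
$k\neq i$. The equation
$\omega(v\cdot_kv',u\cdot_ku')=\omega(v,u)+\omega(v',u')$, for $v,v'\in A_iS$
and $u,u'\in TS_i$, says that $D_i^{-1}$ is a morphism for $\cdot_k$. Hence so
are $D_i$ and $\pi_i^\#=T\beta_i\circ D_i$, and the sides form a frame.
Restricting $D_i$ to the identities for $\cdot_j$ gives a Lie algebroid
isomorphism $D_{ij}\colon A_j^*S_i\to A_iS_j$, and (D2) is now clear. Since
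$S_i$ is Lagrangian, $\omega_{ji}$ is the restriction of $\omega$, which gives
(D1). A map $\sigma$ as in (D3) extends, in a chart of $S$, to a neighbourhood
of $0$ in $\R^3$; so (D3) follows from $d\omega=0$.

Next, by (\ref{eq:F}) and $T\da_j\circ D_i=D_{ij}\circ\tda_j$,
\begin{equation}\label{eq:Scell}
\pi(\da_i^*\xi,\da_j^*\eta)=(\tda_i\eta)(D_{ij}\tda_j\xi),\qquad i\neq j.
\end{equation}
The vectors in $\ker T\alpha_1$ are the $\pi^\#\beta_1^*\xi$. By
(\ref{eq:Scell}) such a vector lies in $\ker T\alpha_j$ if and only if
$\tal_j\xi=0$, that is, if and only if $\xi$ annihilates $\ker T\beta_j$ in
$TS_1$. Applying the last statement of \ref{lem:sub} to $S_1$, we obtain
\begin{equation}\label{eq:ker}
\textstyle\bigcap_i\ker T\alpha_i=\pi^\#b^*T^*P.
\end{equation}

The sides are isotropic, so (\ref{eq:star}) shows that $\omega|_C$ is
multiplicative. Let $u$ be in its kernel. The vectors $\pi^\#b^*\lambda$ are
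tangent to $C$ by (\ref{eq:ker}), so $Tb(u)=0$. The inversion of $C$ preserves
the kernel, so also $Ta(u)=0$, and therefore $u=\pi^\#b^*\lambda$ for some
$\lambda$. Then $b^*\lambda$ vanishes on $TC$, whence $\lambda=0$.
\boom

We call this frame in duality the {\em boundary} of $S$, and say that a frame
in duality {\em bounds} if it is the boundary of some $S$. Together,
\ref{thm:cot} and \ref{thm:sides} show that for any $n$-fold Lie groupoid the
duals $A_1^*S,\dots,A_n^*S$ form a frame in duality, which extends
\cite[2.12]{M}.

\section{CELLS}
\label{sect:cells}

Fix an $n$-frame $B$ with a duality. The $S_i$ then have a common dimension
$d$. Consider a manifold with a closed 2-form $\omega$ of constant rank. By a
{\em leaf} we mean a leaf of $\ker\omega$, and we write $\pi$ for the inverse
of $\omega$, a bilinear form on the annihilator of $\ker\omega$.

\begin{df}
A {\em cell} over $B$ is a manifold $X$ with a closed 2-form $\omega$ of
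constant rank $2d$ and submersions $\alpha_i,\beta_i\colon X\to S_i$, called
{\em faces}, which are constant on leaves and satisfy, for $i\neq j$,
$\da_i\da_j=\da_j\da_i$ and
\begin{gather}
\pi(\beta_i^*\xi,\beta_i^*\eta)=\pi_i(\xi,\eta),\quad
\pi(\alpha_i^*\xi,\alpha_i^*\eta)=-\pi_i(\xi,\eta),\quad
\pi(\alpha_i^*\xi,\beta_i^*\eta)=0,\label{eq:C1}\\
\pi(\da_i^*\xi,\da_j^*\eta)=(\tda_i\eta)(D_{ij}\tda_j\xi).\label{eq:C2}
\end{gather}
A {\em morphism} of cells is a smooth map which preserves the forms and the
faces.
\end{df}

By (\ref{eq:Scell}), a symplectic $n$-fold groupoid is a cell over its
boundary. A submanifold of a cell which is transverse to the leaves is a cell,
and the local leaf spaces of a cell are symplectic cells. Since all the ranks
are equal, a morphism induces local symplectomorphisms of local leaf spaces.

By (\ref{eq:C1}) and a count of dimensions, $\ker T\alpha_i$ consists of the
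vectors $v$ such that $\omega(v,\cdot)=\beta_i^*\xi$ for some $\xi$, and for
these
\begin{equation}\label{eq:move}
T\beta_i(v)=\pi_i^\#\xi,\qquad T\da_j(v)=(D_{ij}\tda_j\xi)\cdot_i0.
\end{equation}
So $T\da_j$ maps $\ker T\alpha_i$ onto the kernel of $T\alpha_i$ in $TS_j$.
The same holds for $\beta_i$, and thus
$(\da_i,\da_j)\colon X\to S_i\times_{S_{ij}}S_j$ is a submersion. The proof of
(\ref{eq:ker}) applies to any symplectic cell.

Let $F,F'$ be two faces, neither of them in direction $i$, and write
$\Pi(\eta,\zeta)$ for the value of $\pi(F^*\eta,F'^*\zeta)$ prescribed by
(\ref{eq:C1}) or (\ref{eq:C2}). Then
\begin{equation}\label{eq:add}
\Pi(\eta_1\cdot_i\eta_2,\ \zeta_1\cdot_i\zeta_2)=
\Pi(\eta_1,\zeta_1)+\Pi(\eta_2,\zeta_2).
\end{equation}
Indeed the maps $\pi_j^\#$, $\tda_k$ and $D_{jk}$, for $j,k\neq i$, are
morphisms for $\cdot_i$, by hypothesis, by \ref{thm:cot} and by (D2)
respectively, and (\ref{eq:cot}) applies.

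For cells $X,Y$ let $X\times_iY$ be the manifold of pairs with
$\alpha_ix=\beta_iy$, with the sum of the two forms and the faces
$$
\beta_i(x,y)=\beta_ix,\qquad\alpha_i(x,y)=\alpha_iy,\qquad
\da_j(x,y)=\da_jx\cdot_i\da_jy\quad(j\neq i).
$$
Let $X^{-i}$ be $X$ with the form $-\omega$, with $\alpha_i$ and $\beta_i$
interchanged, and with the other faces inverted in direction $i$.

\begin{lem}\label{lem:comp}
$X\times_iY$ and $X^{-i}$ are cells. The vectors tangent to the leaves of
$X\times_iY$ are the $(u,v)$ with $\omega(u,\cdot)=\alpha_i^*\xi$ and
$\omega(v,\cdot)=-\beta_i^*\xi$ for some $\xi$.
\end{lem}

\pf
The faces clearly commute. Because the maps $(\da_i,\da_j)$ are submersions,
$\da_j\times\da_j$ is a submersion from $X\times_iY$ to the manifold of
composable pairs in $S_j$; so the faces are submersions.

The rest is linear algebra in the tangent space of $X\times Y$ modulo the
kernel of its form. The conormal space of $X\times_iY$ consists of the
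covectors $\nu=(\alpha_i^*\xi,-\beta_i^*\xi)$, and by (\ref{eq:C1}) it is
isotropic for $\pi$, of dimension $d$. So the restricted form has rank $2d$
and the stated kernel, and its inverse can be computed on any extensions of
the given covectors. The pullback of a covector $\eta$ by $\beta_i$,
$\alpha_i$ or $\da_j$ has the extension
$$
(\beta_i^*\eta,0),\qquad(0,\alpha_i^*\eta),\qquad
(\da_j^*\eta_1,\da_j^*\eta_2)\quad\mbox{where }\eta=\eta_1\cdot_i\eta_2,
$$
respectively. The first two are $\pi$-orthogonal to $\nu$ by (\ref{eq:C1}),
and the third by (\ref{eq:C2}), since $\tal_i\eta_1=\tbe_i\eta_2$. So the
faces are constant on leaves. For two faces in direction $i$ the required
brackets are evident. For exactly one they follow from
$\tbe_i\eta=\tbe_i\eta_1$ and $\tal_i\eta=\tal_i\eta_2$, and for none they are
(\ref{eq:add}).

On $X^{-i}$ the pullback of $\eta$ by the new $\da_j$ is
$-\da_j^*(\eta^{-i})$. The brackets follow from $\tal_i(\eta^{-i})=\tbe_i\eta$
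and from $\Pi(\eta^{-i},\zeta^{-i})=-\Pi(\eta,\zeta)$, which is a consequence
of (\ref{eq:add}).
\boom

We regard $w\in S_i$ as having the faces $\alpha_iw=\beta_iw=w$ and
$\da_jw\in S_{ij}\subseteq S_j$.

\begin{df}
A {\em unit cell} in direction $i$ is a Hausdorff symplectic cell $U$ together
with a local diffeomorphism $q\colon W\to S_i$, a submersion
$\rho\colon U\to W$ with simply connected fibres such that $\alpha_i=q\rho$,
and a Lagrangian section $e$ of $\rho$ such that $e(w)$ has the same faces as
$q(w)$. We call $e(w)$ a {\em unit} over $q(w)$.
\end{df}

The following proposition is the place where (D3) is needed.

\begin{prop}\label{prop:unit}
There is a unit over each point of each $S_i$.
\end{prop}

\pf
Let $U$ be a local symplectic groupoid over a coordinate neighbourhood $W$ of
the point \cite{CDW}. Call its source and target $\alpha_i,\beta_i$, and
identify $AU$ with $T^*W$ by (\ref{eq:D}). We shrink $U$ and $W$ as necessary,
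ending with $U$ a product of $W$ and a ball.

For $j\neq i$ the map $D_{ij}\tda_j\colon T^*W\to A_iS_j$ is a fibrewise
surjective Lie algebroid morphism over a submersion. It integrates to a unique
germ of a morphism of local groupoids $\da_j\colon U\to S_j$ (see \cite{CMS}),
which is a submersion and commutes with $\alpha_i,\beta_i$. By (D2) and
\ref{thm:cot},
$$
T\da_k\,D_{ij}\tda_j=D_{ij}\tda_k\tda_j=D_{ik}\tda_j\tda_k=
T\da_j\,D_{ik}\tda_k,
$$
so $\da_k\da_j=\da_j\da_k$ by uniqueness. The brackets which involve a face in
direction $i$ are correct, by (\ref{eq:F}) and the properties of symplectic
groupoids. It remains to show, for faces $F,F'$ not in direction $i$, that
$$
\delta(u,\eta,\zeta)=\pi(F^*\eta,F'^*\zeta)-\Pi(\eta,\zeta)
$$
vanishes, where $\eta,\zeta$ are covectors at $F(u),F'(u)$. These triples form
a local Lie groupoid with connected source fibres. By (\ref{eq:add}) and the
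multiplicativity of $\pi$, $\delta$ is a morphism from it to $\R$. So it
suffices to show that its derivative vanishes.

Denote the Lie functor in direction $i$ by a prime. Recall the canonical
isomorphisms $(TG)'\cong T(G')$ and $(T^*G)'\cong T^*(G')$ of
\cite[\S7]{MX1}, \cite[\S3]{M}: the first interchanges the order of
differentiation, and the second is obtained from it by differentiating the
pairing of $T^*G$ with $TG$. They are compatible with morphisms. They also
respect the multiplications in the other directions, the first by naturality
and the second by (\ref{eq:cot}). Hence $\delta'$ is given by the same
expression as $\delta$, with $U$, its form and faces, and the $S_j$, $\pi_j$,
$\omega_{kj}$ all replaced by their derivatives. We compute these, identifying
$S_j'=A_iS_j$ with the side $A_j^*S_i$ of $T^*S_i$ by $D_{ij}$. The faces of
$U$ then become the $\tda_j$.

(a) $\omega'=d\theta$. For let $\sigma(r,s,t)$ be a map into $U$ which sends
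$r=0$ into $W$ and the $r$-lines into source fibres, and let
$\xi(s,t)\in T^*W$ correspond to $\sigma_r(0,s,t)$. Since $\omega$ is closed,
at the origin
$$
\frac d{dr}\,\omega(\sigma_s,\sigma_t)
=\frac d{ds}\,\omega(\sigma_r,\sigma_t)-\frac d{dt}\,\omega(\sigma_r,\sigma_s)
=\frac d{ds}\,\xi(\sigma_t)-\frac d{dt}\,\xi(\sigma_s)=d\theta(\xi_s,\xi_t).
$$

(b) $\omega_{kj}'$ is the restriction of $d\theta$. Indeed, two vectors
tangent to $A_iS_k$ and $A_iS_j$ at a point of $A_iS_{jk}$ are represented by
surfaces $\sigma(r,s,0)$ in $S_k$ and $\sigma(r,0,t)$ in $S_j$ with a common
edge in $S_{jk}$. Their edges $r=0$ span a surface $\sigma(0,s,t)$ in $S_i$.
Put $\xi=D_{ik}^{-1}\sigma_r$ on the $s$-axis and $\xi=D_{ij}^{-1}\sigma_r$ on
the $t$-axis; these agree at $0$ by (D2). The calculation in (a) now applies,
with (D3) in place of closedness.

(c) $\pi_j'$ is the Poisson structure induced on $A_j^*S_i$ by $d\theta$.
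Writing $\ell$ for the linear function of a section of the dual bundle,
$\pi_j'$ is the linear structure with
$\{\ell_\eta,\ell_\zeta\}=\ell_{[\eta,\zeta]}$ for sections of $A_i^*S_j$.
(One differentiates $\{f,g\}$ for functions $f,g$ vanishing on $S_{ij}$;
compare \cite{MX1}, \cite{MX2}.) With our signs, $d\theta$ induces
$\{\ell_u,\ell_v\}=-\ell_{[u,v]}$ for sections of $A_jS_i$. These structures
agree because $\ell_\eta\circ D_{ij}=-\ell_{D_{ji}\eta}$ and $D_{ji}$
preserves brackets.

Thus $\delta'=0$ is precisely the statement that (\ref{eq:C1}) and
(\ref{eq:C2}) hold for the symplectic $(n-1)$-fold groupoid $T^*S_i$ and its
own sides, which we already know.
\boom

\begin{lem}\label{lem:dev}
If $B$ is the boundary of $S$, then each unit cell $U$ has a morphism
$\Phi\colon U\to S$ with $\Phi e=q$.
\end{lem}

\pf
Since $\beta_i$ is Poisson, $\pi^\#\beta_i^*\xi\mapsto D_i\xi$ is a Lie
algebroid morphism $\ker T\rho\to A_iS$. The groupoid $U\times_WU\gpd U$ has
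simply connected source fibres, so by Lie's second theorem \cite{MX2} this
integrates to a morphism into $S\gpd S_i$. Let $\Phi(u)$ be the image of
$(u,e\rho u)$. Then $\Phi e=q$, $\Phi$ preserves $\alpha_i$ and $\beta_i$, and
$T\Phi(\pi^\#\beta_i^*\xi)=\pi^\#\beta_i^*\xi$.

By (\ref{eq:move}), the maps $\da_j\Phi$ and $\da_j$ into $S_j\gpd S_{ij}$
have the same target and the same right logarithmic derivative along the
fibres of $\rho$. So $(\da_ju)^{-i}\cdot_i\da_j\Phi u$ is constant on these
fibres. It is an identity at the units, and hence $\da_j\Phi=\da_j$. Lastly,
the closed form $\Phi^*\omega-\omega$ has $\ker T\rho$ in its kernel, so is a
pullback from $W$, and it vanishes on the section $e$.
\boom

We now ask how far a point of a cell is determined by its faces. For $p\in P$
let
$$
Z_p\subseteq T_p^*P
$$
be the annihilator of the tangent spaces to the orbits of $E_1,\dots,E_n$
through $p$. For $\lambda\in Z_p$, a {\em $\lambda$-path} in a cell is a path
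$y(t)$ in $b^{-1}(p)$ with $\omega(\dot y,\cdot)=b^*\lambda$.

\begin{lem}\label{lem:loc}
Let $x$ be a point of a symplectic cell $X$. There is a smooth map
$(y,\lambda)\mapsto\varphi_\lambda(y)\in X$, defined for $y$ near $x$ and
$\lambda\in T^*_{by}P$ near $0$, with $\varphi_0(y)=y$ and the following
properties.
\begin{enumerate}
\item[{\rm(i)}] $(y,\lambda)\mapsto(y,\varphi_\lambda y)$ is a diffeomorphism
onto a neighbourhood of $(x,x)$ in the set of pairs which have the same faces
$\alpha_1,\dots,\alpha_n$.
\item[{\rm(ii)}] All the faces of $\varphi_\lambda(y)$ and $y$ agree if and
only if $\lambda\in Z_{by}$, and then $\varphi_{t\lambda}(y)$ is a
$\lambda$-path.
\item[{\rm(iii)}] $\varphi_\lambda\varphi_\mu(y)=\varphi_{\lambda+\mu}(y)$ for
small $\lambda,\mu\in Z_{by}$.
\end{enumerate}
\end{lem}

\pf
Choose coordinates on $P$ near $bx$. Let $f_\lambda$ be the linear function
with differential $\lambda$, and let $\varphi_\lambda$ be the time one flow of
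$\pi^\#b^*df_\lambda$ in a chart of $X$. By (\ref{eq:ker}) the map
$(\alpha_1,\dots,\alpha_n)$ has constant rank and these vector fields
trivialize its kernel. So (i) follows from the inverse function theorem.

We claim that, at any point of $S_i$ over $p$, $\pi_i^\#b^*\lambda=0$ if and
only if $\lambda$ annihilates the orbit of $E_i$. The first condition says
that $\lambda$ annihilates the image of
$Tb\circ\pi_i^\#=\pi_i^\#\circ\prod_{j\neq i}\tbe_j$. The product is fibrewise
onto $\bigcap_{j\neq i}A_j^*S_i$. By (D2) any $D_{ij}$ maps this bundle onto
$AE_i$, and it carries $\pi_i^\#$ to the anchor. This proves the claim.

Now $\gamma(t)=\beta_i\varphi_{t\lambda}(y)$ is an integral curve of
$\pi_i^\#b^*df_\lambda$. If $\lambda\in Z_{by}$ it is constant, for each $i$,
by the claim. Conversely suppose that $\gamma(1)=\gamma(0)$. For $\lambda$
small the vector field has a Lipschitz constant $L<1$ in a chart of $S_i$. If
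$m=\max|\dot\gamma|$ then $|\dot\gamma(t)-\dot\gamma(s)|\leq Lm$. Averaging
over $s$ gives $m\leq Lm$, so $m=0$. (This is the period bound used in
\cite{CF}.) The claim now gives (ii).

For (iii), let $\lambda,\mu\in Z_p$. By (\ref{eq:C2}),
$\{b^*f_\lambda,b^*f_\mu\}=(\tbe_1b^*df_\mu)(D_{12}\tbe_2b^*df_\lambda)$.
Over $p$ the covector $\tbe_2b^*df_\lambda$ is $\lambda\circ Tb$ on $A_2S_1$.
This is zero, since $Tb$ on $A_2S_1$ factors through the anchor of $AE_2$.
Likewise $\tbe_1b^*df_\mu=0$ over $p$. So the bracket vanishes to second order
along $b^{-1}(p)$, and the two Hamiltonian vector fields, which are tangent to
$b^{-1}(p)$, commute there.
\boom

\section{THE MONODROMY OF A DUALITY}
\label{sect:mon}

Take one unit cell from each isomorphism class, in each direction. A
{\em word} is a formal expression built from these by finitely many operations
$X\times_iY$ and $X^{-i}$; by \ref{lem:comp} it denotes a cell. Let
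${\cal T}$ be the disjoint union of all words. For $x\in X$ and $y\in Y$ with
$\alpha_ix=\beta_iy$, write $x\cdot_iy$ for the point $(x,y)$ of
$X\times_iY$, and write $x^{-i}$ for $x$ regarded as a point of $X^{-i}$. Let
$\sim$ be the smallest equivalence relation on ${\cal T}$, compatible with
these operations, such that the following hold whenever the expressions are
defined.
\begin{enumerate}
\item[(R1)] Points of the same leaf of a word are equivalent.
\item[(R2)] $(x\cdot_iy)\cdot_iz\sim x\cdot_i(y\cdot_iz)$, and the two sides
of (\ref{eq:inter}) are equivalent.
\item[(R3)] $t\cdot_iy\sim y$ and $y\cdot_it\sim y$, where $t$ is a unit in
direction $i$, or $x\cdot_ix^{-i}$, or $x^{-i}\cdot_ix$.
\end{enumerate}
Put $\hS={\cal T}/\!\sim$, and write $[x]$ for the class of $x$. Equivalent
points have the same faces.

\begin{prop}
$\hS$ is an $n$-fold groupoid with sides $S_1,\dots,S_n$.
\end{prop}

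\pf
Any two of the elements $t,t'$ in (R3) which lie over the same $w\in S_i$
satisfy $t\sim t\cdot_it'\sim t'$. By \ref{prop:unit} they define an element
$1_i(w)$, and $\hS$ is a groupoid over $S_i$. The interchange law holds, and
$\da_j\colon\hS\to S_j$ is a morphism for $\cdot_i$. By the interchange law
$1_j(w)\cdot_i1_j(w')$ is idempotent for $\cdot_j$, so equals
$1_j(w\cdot_iw')$. Thus $1_j$ is a morphism for $\cdot_i$. In particular
$1_i=1_j$ on $S_{ij}$, and the $1_i$ identify $B$ with the sides of $\hS$.
\boom

The essential point is that an equivalence between two points extends to
their neighbourhoods. This is not evident for the interchange law, whose
domain need not be open in either of the words concerned.

\begin{lem}\label{lem:etale}
Let $x\in X$ and $x'\in X'$ be equivalent points of words. Then there is a
morphism $f$ from a neighbourhood of $x$ to $X'$ such that $f(x)=x'$ and
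$f(z)\sim z$ for all $z$.
\end{lem}

\pf
Write $x\approx x'$ if such an $f$ exists. This relation is reflexive and
transitive. Taking products of morphisms shows that it is compatible with the
operations. It contains (R1): join the two points by a chain of plaques, and
project along plaques onto transversals.

Let $g\colon N\to X$ and $g'\colon N\to X'$ be morphisms from any cell to
words, with $g(z)\sim g'(z)$ for all $z$. Then $g(z)\approx g'(z)$. For $g$
induces a local symplectomorphism of local leaf spaces; inverting this and
lifting it by a section through $z$ gives a morphism $h$ from a neighbourhood
of $g(z)$ to $N$ such that $hg(z)=z$ and $gh(y)$ lies in the leaf of $y$. We
can then take $f=g'h$. In particular $\approx$ is symmetric, and it remains to
present (R2) and (R3) by such pairs $g,g'$.

For associativity the two words are isomorphic. In (R3), $t$ is the value of a
smooth map $z\mapsto t(z)$, defined on some $W$ or $X$, such that
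$t^*\omega=0$, $\alpha_it$ is a submersion, and $t(z)$ has the same faces as
$\alpha_it(z)$. The composable pairs $(z,y)$ form a cell $N$, with the
structure pulled back from the word containing $y$. The maps sending $(z,y)$
to $y$ and to the product are morphisms.

For the interchange law, let $N$ be the set of points of
$(X\times_iY)\times_j(X'\times_iY')$ at which the right side of
(\ref{eq:inter}) is defined. It is given by $\alpha_jx=\beta_jx'$, the other
condition following by cancellation. Thus $N=\kappa^{-1}(S_{ij})$, where
$$
\kappa=(\alpha_jx)^{-i}\cdot_i\beta_jx'\in S_j
$$
is defined on the whole word. Fix $(x',y')$ and move $(x,y)$ in its leaf; this
is a motion within a leaf of the word. By \ref{lem:comp} the velocity of $x$
is an arbitrary vector in $\ker T\beta_i$, and hence so is that of
$\alpha_jx$. So the velocity of $\kappa$ is an arbitrary vector in
$\ker T\alpha_i$, and the restriction of $\kappa$ to each leaf is transverse
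to $S_{ij}$. It follows that $N$ is a submanifold transverse to the leaves,
and so a cell. Its inclusion in the other word preserves the form, which is
the sum of the four given forms, and preserves the faces, by the interchange
law in the sides.
\boom

\begin{prop}\label{prop:exp}
For each $p\in P$ there is a unique homomorphism $\exp$ from $Z_p$ to the
isotropy group at $p$ of the core of $\hS$ such that, for every
$\lambda\in Z_p$ and every $\lambda$-path in a word,
\begin{equation}\label{eq:exp}
[y(t)]=\exp(t\lambda)\star[y(0)].
\end{equation}
\end{prop}

\pf
Morphisms preserve $\lambda$-paths, and in a local leaf space a $\lambda$-path
is an integral curve of a vector field on $b^{-1}(p)$. So by \ref{lem:etale}
and (R1), two $\lambda$-paths with equivalent initial points are equivalent
for small $t$.

Let $e$ be a unit over $p$, and put $\varepsilon(\lambda)=[\varphi_\lambda e]$
for small $\lambda\in Z_p$. All its faces are $p$, so it lies in the isotropy
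group of the core. Given a $\lambda$-path $y(t)$, put $s=[y(0)]$ and choose
representatives $y_k$ of the elements $s_k$ in (\ref{eq:star}). Then
$(\cdots(\varphi_{t\lambda}e\cdot_1y_1)\cdots)\cdot_ny_n$ is a $\lambda$-path
whose initial point represents $p\star s=s$. Hence
$[y(t)]=\varepsilon(t\lambda)\star[y(0)]$ for small $t$, and the same applies
starting from any point of the path.

By \ref{lem:loc}(iii), $\varphi_{t\lambda+\mu}e$ is a $\lambda$-path. So
$\varepsilon(t\lambda)^{-1}\star\varepsilon(t\lambda+\mu)$ is locally constant
in $t$, and therefore
$\varepsilon(\lambda+\mu)=\varepsilon(\lambda)\star\varepsilon(\mu)$ for
$\lambda,\mu$ near $0$. A local homomorphism on a vector space extends
uniquely to a homomorphism, which we call $\exp$. Finally
$\exp(-t\lambda)\star[y(t)]$ is locally constant, which gives (\ref{eq:exp}).
Uniqueness is clear.
\boom

\begin{df}
The {\em monodromy group} of the duality at $p$ is the kernel
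$\Lambda_p\subseteq Z_p$ of $\exp$. The monodromy
$\Lambda=\bigcup_p\Lambda_p$ is {\em uniformly discrete} if the zero section
has a neighbourhood in $T^*P$ which contains no nonzero element of $\Lambda$.
\end{df}

Since the core acts freely, the ends $y(0)$ and $y(1)$ of a $\lambda$-path in
a word are equivalent if and only if $\lambda\in\Lambda$. We can now prove the
main result.

\begin{thm}\label{thm:main}
Let $n\geq2$. An $n$-frame in duality is the boundary of a symplectic $n$-fold
groupoid if and only if its monodromy is uniformly discrete. In that case
$\hS$ is such a groupoid, and it maps to every other by a morphism which is a
local symplectomorphism and is the identity on the sides.

Consequently an $n$-frame consists of the sides of a symplectic $n$-fold
groupoid if and only if it admits a duality with uniformly discrete monodromy.
\end{thm}

\pf
Suppose that $B$ is the boundary of $S$. The multiplications
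$S\times_iS\to S$ and the inversions $S^{-i}\to S$ are morphisms of cells, so
the maps of \ref{lem:dev} extend to morphisms from all words to $S$. These are
constant on leaves, because $S$ is symplectic, and they respect (R2) and (R3).
So they induce a morphism $\hS\to S$. Let $U$ be a unit cell with a unit $e$
over $p\in P$. The map $U\to S$ is a local symplectomorphism, so distinct
points near $e$ are inequivalent. If $\lambda\in\Lambda$ is close to $0_p$,
choose $y$ close to $e$ with $\lambda\in T^*_{by}P$. Then
$\varphi_\lambda(y)\sim y$, so $\varphi_\lambda(y)=y$, and $\lambda=0$ by
\ref{lem:loc}(i).

Conversely, suppose that $\Lambda$ is uniformly discrete. Let $X$ be a
transversal of dimension $2d$ through a point $x$ of a word; it is a
symplectic cell. Equivalent points $y,y'\in X$ near $x$ have the same faces,
so by \ref{lem:loc} they are the ends of a $\lambda$-path with $\lambda$ near
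$0_{bx}$. Then $\lambda\in\Lambda$, so $\lambda=0$ and $y=y'$. Thus small
transversals inject into $\hS$, and we take these injections as charts. By
\ref{lem:etale}, followed by projection along plaques, the transition maps are
symplectomorphisms between open sets.

So, apart from second countability, $\hS$ is a symplectic cell, and the map
from each word to $\hS$ is a submersive morphism. The identity maps are
locally of the form $[e]$, so are smooth. The maps
$X\times_iY\to\hS\times_i\hS$ are submersions whose images cover, and their
composites with the multiplication are the projections from the words
$X\times_iY$. So the multiplications are smooth and $\omega$ is
multiplicative. In the same way the inversions are smooth. The Poisson
structures and the duality induced on the sides are the given ones, since they
are determined by (\ref{eq:C1}) and (\ref{eq:C2}).

For second countability, cover the sides by countably many charts. The
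multiplications are open maps, so these charts generate a second countable
open $n$-fold subgroupoid. An open subgroupoid containing $S_i$ contains the
identity component of each $\alpha_i$-fibre. So this one contains the image of
every unit cell, and is all of $\hS$.

Lastly, the map $\hS\to S$ found above is a morphism of symplectic cells, and
so a local symplectomorphism. The final statement follows from
\ref{thm:sides}.
\boom

Call a function on an open subset of $P$ {\em invariant} if its differential
takes values in $Z$, that is, if it is locally constant along the orbits of
every edge.

\begin{thm}\label{thm:small}
For any duality, the zero section has a neighbourhood in $T^*P$ in which every
element of $\Lambda$ is a value of $df$, where $f$ is a locally defined
invariant function such that $df$ takes all its values in $\Lambda$.
\end{thm}

\pf
Let $U$ be a unit cell with a unit $e$ over $p$, let $\lambda\in\Lambda$ be
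close to $0_p$, and choose $y$ close to $e$ with $\lambda\in T^*_{by}P$. By
\ref{lem:etale} there is a local symplectomorphism $\psi$ of $U$ with
$\psi(y)=\varphi_\lambda(y)$ and $\psi(z)\sim z$. By \ref{lem:loc},
$\psi(z)=\varphi_{\lambda(z)}(z)$, where $\lambda(z)\in\Lambda_{bz}$ depends
smoothly on $z$ and $\lambda(y)=\lambda$. Let $\nu$ be the 1-form
$z\mapsto b^*\lambda(z)$, and put $\psi_t(z)=\varphi_{t\lambda(z)}(z)$. Since
$b\psi_t=b$ and $t\mapsto\psi_t(z)$ is a $\lambda(z)$-path, Cartan's formula
gives $\frac d{dt}\psi_t^*\omega=d\nu$. So $d\nu=\psi^*\omega-\omega=0$. A
closed 1-form which vanishes on the fibres of $b$ is locally of the form
$b^*df$.
\boom

\begin{cor}\label{cor:trans}
Suppose that every locally defined invariant function on $P$ is locally
constant; for example, that the tangent spaces to the orbits of the edges span
$T_pP$ for a dense set of $p$. Then the frame consists of the sides of a
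symplectic $n$-fold groupoid if and only if it admits a duality, and every
duality arises in this way.
\end{cor}

In particular every frame in duality over a point bounds, which extends the
existence theorem of \cite{LW} to all $n$, without connectedness assumptions.
For $n=2$, any two Poisson groupoids in duality whose orbits are transverse on
a dense set are the sides of a symplectic double groupoid. It follows that
both of them, and their base, are integrable Poisson manifolds.

\begin{rmk}\rm\label{rmk:fill}
Let $n=2$. Suppose that $S_2\gpd P$ is Hausdorff with proper source map, and
that $S_1\gpd P$ has connected source fibres. Then any $S$ with this boundary
has surjective double source map, as is required in \cite{M}. For the morphism
$\alpha_1$ from $S\gpd S_2$ to $S_1\gpd P$ differentiates to
$D_{21}\tal_1\colon T^*S_2\to AS_1$, which is fibrewise surjective over a
proper submersion. So every $AS_1$-path lifts to a $T^*S_2$-path with any
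given initial point in the fibre, and integrating the lift gives an element of
$S$ with the prescribed sources.
\end{rmk}

\section{FRAMES WHICH DO NOT BOUND}
\label{sect:ex}

It remains to see whether duality alone might always be sufficient. We show
that it is not, by exhibiting elements of the monodromy as commutators.

Let $X$ be a Hausdorff symplectic $n$-fold groupoid whose $\alpha_1$-fibres
and $\alpha_2$-fibres are simply connected. Let $q$ be a map from its boundary
to $B$ which is a local diffeomorphism on each side and preserves the
multiplications, the Poisson structures and the dualities. Composing the faces
with $q$ makes $X$ a cell over $B$.

\begin{lem}\label{lem:comm}
Let $\tau_1,\tau_2$ be automorphisms of this cell such that $\tau_i$ preserves
the side $X_i$. If $\tau_1\tau_2(x)$ and $\tau_2\tau_1(x)$ are the ends of a
$\lambda$-path defined on $[0,1]$, then $\lambda\in\Lambda$.
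\end{lem}

\pf
Let $f,f'$ be morphisms from $X$ to words. By \ref{lem:comp}, the map
$x\mapsto f(x)^{-i}\cdot_if'(x)$ sends $\ker T\alpha_i$ to vectors tangent to
the leaves. So the set on which $f(x)\sim f'(x)$ is a union of connected
components of $\alpha_i$-fibres, for every $i$.

Now $X$ is a unit cell in direction $1$, with $W=X_1$, and also in direction
$2$, with $W=X_2$. The two resulting maps $X\to\hS$ agree on $X_{12}$, hence
on $X_1$, hence everywhere. Call this map $\Phi$. For $x\in X_i$, $i=1,2$,
$\Phi(x)$ is the identity determined by the face of $x$ in direction $i$. So
$\Phi\tau_i=\Phi$ on $X_i$, and hence everywhere. The ends of the path are
therefore equivalent.
\boom

For $n\geq3$ one can {\em forget direction $k$} in a frame in duality, by
discarding the $S_J$ with $k\in J$ and ignoring the multiplication $\cdot_k$
on the others. The result is an $(n-1)$-frame in duality with base $E_k$, and
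it bounds if the original frame does.

\begin{thm}\label{thm:new}
For every $n\geq3$ there is an $n$-frame in duality, with all its Poisson
structures zero, which does not bound, but which bounds when any one direction
is forgotten.
\end{thm}

\pf
Let $P$ be a vector space, let $\Gamma=\Gamma_3\times\dots\times\Gamma_n$ with
each $\Gamma_k=\Z^2$, and let $\gamma\mapsto F_\gamma$ be a map
$\Gamma\to P^*$ which is additive in each $\gamma_k$. For the moment we allow
$n=2$, when $\Gamma$ is a point. Let $L\subseteq P^*$ be the group generated
by the $F_\gamma$.

The manifold $Y=P\times\R\times\R\times\Gamma$, with points $(p,x,y,\gamma)$,
is an $n$-fold Lie groupoid in which the successive multiplications add
$x,y,\gamma_3,\dots,\gamma_n$. Let $X=T^*Y$, with momenta $(\lambda,\xi,\eta)$
conjugate to $(p,x,y)$, and with the symplectic form
$$
\omega=d\bigl(\theta+F_\gamma(p)\,x\,dy\bigr).
$$
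The added 1-form is multiplicative in every direction, so $X$ is a symplectic
$n$-fold groupoid. Its sides are
$$
X_1=\{x=\lambda=\eta=0\},\qquad X_2=\{y=\lambda=\xi=0\},\qquad
X_k=\{\gamma_k=\lambda=\xi=\eta=0\}.
$$
Their Poisson structures vanish, since $\alpha_i=\beta_i$. Along each $X_{ij}$
either $x=0$ or $F_\gamma=0$, so that there
$\omega=d\theta+F_\gamma(p)\,dx\wedge dy$. The duality therefore descends when
$x$ and $y$ are taken modulo $\Z$ in all the sides. Call the resulting frame
in duality $B_F$. Only $D_{12}$ and $D_{21}$ depend on $F$.

We claim that $B_F$ bounds if and only if $L$ is discrete. Define
$$
\tau_1\colon(x,\lambda)\mapsto(x+1,\lambda+yF_\gamma),\qquad
\tau_2\colon y\mapsto y+1,
$$
the other coordinates being fixed. Then $\tau_1$ changes the primitive of
$\omega$ by $d(yF_\gamma(p))$, and $\tau_2$ preserves it. Both preserve the
faces in $B_F$, and $\tau_i$ preserves $X_i$. Their commutator translates
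$\lambda$ by $F_\gamma$. By \ref{lem:comm}, $L\subseteq\Lambda_p$ for all $p$;
so if $B_F$ bounds then $L$ is discrete.

If $L$ is discrete, take $\lambda$ modulo $L$. Then $\tau_1$ and $\tau_2$
generate a free and proper symplectic action of $\Z^2$. We have
$(\tau_is)\cdot_is'=s\cdot_i(\tau_is')=\tau_i(s\cdot_is')$, and $\tau_i$ is an
automorphism for each of the other multiplications. Composable pairs and
quadruples in the quotient lift, by choosing real representatives of their
coordinates $x$ and $y$. So the quotient is a symplectic $n$-fold groupoid
with boundary $B_F$, and the claim is proved.

Now let $v=(1,\sqrt2)$, put
$$
P^*=(\R^2)^{\otimes(n-2)}\big/\,\R\,(v\otimes\dots\otimes v),
$$
and let $F_\gamma$ be the class of $\gamma_3\otimes\dots\otimes\gamma_n$. The
line which has been divided out contains no nonzero integral tensor. So $L$
has rank $2^{n-2}=\dim P+1$ and is not discrete, and $B_F$ does not bound.

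If direction $1$ or $2$ is forgotten, the result is the same as for $F=0$, and
bounds. If direction $k\geq3$ is forgotten, the result is the disjoint union,
over $\gamma_k\in\Gamma_k$, of the frames defined by $F$ with $\gamma_k$ held
fixed. The tensors with $\gamma_k$ in the corresponding place form a subspace
which does not contain $v\otimes\dots\otimes v$, and so embeds in $P^*$. The
integral tensors in it therefore have discrete image, and each of these frames
bounds.
\boom

Finally we give, for $n=2$, an example in which no choice of duality helps.

\begin{ex}\rm\label{ex:heis}
Let $\mathfrak g$ have basis $u,v,c,w$, with $[u,v]=c$ and $c,w$ central, and
let $G$ be its simply connected group. Let $P=\R$, regard
$\widetilde H=P\times G$ as a bundle of groups, and put $z(p)=c+p^2w$. The
symplectic double groupoid $X=T^*\widetilde H$, with the cotangent
multiplication and fibrewise addition, has sides $X_1=P\times\mathfrak g^*$
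and $X_2=\widetilde H$. Since $z(p)$ is central and the element $w^*$ of the
dual basis is a character, the Poisson structures and the duality descend to
$$
V=P\times(\mathfrak g^*/\Z w^*),\qquad H=\widetilde H/\exp(\Z z).
$$
These are Hausdorff Poisson groupoids in duality, whose source fibres are
connected, though not simply connected. Each is a side of a symplectic double
groupoid, namely $T^*P\times G\times(\mathfrak g^*/\Z w^*)$ and $T^*H$
respectively. In particular each is integrable as a Poisson manifold.

Any duality between $V$ and $H$ is obtained from the standard one by composing
$D_{12}$ with an automorphism $\kappa$ of the Lie algebra bundle
$P\times\mathfrak g$. The projection $X_2\to H$, and $\kappa^*$ followed by
the projection $X_1\to V$, then form a map $q$ as above. Its kernel in $X_1$
is generated by the characters $\chi_p=w^*\circ\kappa_p^{-1}$. Now $\chi_p$
vanishes on $c$ but not on the centre, so $\chi_p(w)\neq0$. Let
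$\widetilde\chi\colon\widetilde H\to\R$ be the morphism which integrates
$\chi$.

Let $\tau_1$ be translation by $d\widetilde\chi$, and let $\tau_2$ be the
cotangent lift of multiplication by $\exp z(p)$. The first changes the faces
in $X_1$ by $\chi_p$ and the second changes the faces in $X_2$ by $\exp z(p)$,
the other faces being fixed. Also $\tau_i$ preserves $X_i$, so \ref{lem:comm}
applies. The commutator is translation by $\pm df$, where
$$
f(p)=\chi_p(z(p))=p^2\chi_p(w).
$$
Thus $df(p)\in\Lambda_p$. Since $df(0)=0$ and $df(p)\neq0$ for small $p\neq0$,
the monodromy is not uniformly discrete. This holds for every duality, so by
\ref{thm:main} there is no symplectic double groupoid with sides $V$ and $H$.
\end{ex}

\end{document}
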